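# Critical covariance spectra of structured network time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal component variances are studied for linear network time series at the edge of stability. The coefficient matrix is the sum of an arbitrary stable structured part and independent disorder. We prove that the variances decay with rank as a power law of exponent $4m/(2m+1)$, where $2m$ is the order of the flattest global maximum of the power spectrum of the structured part. The only other possibility is the exponent $2$, which arises in discrete time when that spectrum is constant. Every listed exponent occurs, and the leading constant is explicit. In particular, partially symmetric networks have exponent $4/3$ for every reciprocal correlation in $(0,1)$, so the exponent does not interpolate towards the symmetric value $2/3$.

## 1 Introduction

Linear dynamics on a large random network are a standard null model in neuroscience, ecology and econometrics. The network is seldom observed, but it determines the stationary covariance through a Lyapunov equation. Martin et al. (2026) turned this link into a method of inference. They showed that the dominant modes of a latent stochastic blockmodel reappear in the covariance, where they can be isolated as a low-rank part with a controlled remainder. The correspondence is exact for symmetric networks. For directed networks their error bound involves a commutator and diverges at the boundary of stability.

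This paper reads the network from its covariance on that boundary, in order to answer a different question. At the edge of stability, the $k$-th largest variance decays as a power of $k$. Pachitariu et al. (2025) proposed the exponent as a diagnostic of neural connectivity. They obtained $2/3$ for symmetric couplings and conjectured $5/4$ for independent couplings. Feng (2026) showed that the latter value is in fact $4/3$, and Zavatone-Veth (2026) found $2$ for independent couplings in discrete time.

Real networks have partly reciprocal edges, communities and unequal time constants, and the exponents reported for neural recordings, about $0.75$ to $0.8$, match none of these values. Which exponents can a structured non-normal network produce, and what decides between them? To our knowledge this has remained open even for the partially symmetric, or elliptic, ensemble.

We answer the question for every network in which independent disorder drives a stable structured part to criticality. The structured part need not be normal. Let $2m$ be the largest order of a global maximum of its average power spectrum. For a network with $N$ nodes, the covariance eigenvalues satisfy
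$$
\lambda_k\sim\left(\frac{C_*N}{k}\right)^{4m/(2m+1)}
$$
as $N\to\infty$ and then $k/N\to0$, with an explicit constant $C_*$. The possible exponents are exactly $4/3,\,8/5,\,12/7,\dots$, together with $2$ in discrete time.

The main obstacle is that the critical spectral law has no finite mean. Moments describe a slightly damped network, but they do not show that the damping can be removed. We remove it by proving that the squared resolvent is a low-rank operator plus a remainder whose size does not depend on the distance to instability. This bound also applies to general circular perturbations outside our model.

### 1.1 Related literature

Four lines of work bear on these results.

The first concerns random Lyapunov equations. Symmetric and reversible models were solved by Preciado and Rahimian (2016) and by Ferreira et al. (2024), who ask how structured interactions affect the spectrum. The closest papers are Feng (2026), Zavatone-Veth (2026) and Belinschi et al. (2025). We compare with them in Section 3.4.

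The second concerns other statistics of non-normal dynamics. Hu and Sompolinsky (2022) found the covariance spectrum at a single frequency. Mean squared responses were computed by Chalker and Mehlig (1998), Ahmadian et al. (2015) and Erdős et al. (2018). Neither kind of statistic determines the eigenvalues of the stationary covariance.

The third is the theory of circular perturbations of operators. We use subordination as in Zhong (2021), and inequality (A.3) is the bound on Brown densities of Belinschi et al. (2024). The idea of estimating such resolvents in $L^p$ with $p<1$ comes from Haagerup and Schultz (2009), and Lemma A.1 is a weak form of an estimate of Kalton (1986).

The last is the combinatorics of non-crossing pairings (Nica and Speicher, 2006). The height argument in Appendix A.4 is familiar from the study of powers of circular elements; see Kemp and Speicher (2007).

### 1.2 Notation

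Limits of matrices are elements of a von Neumann algebra with a faithful normal tracial state $\varphi$. We write $\|u\|$ for the operator norm, $\|u\|_p=\varphi(|u|^p)^{1/p}$, and $u^{-*}=(u^{-1})^*$. For $u\succeq0$, let $n(u;x)=\varphi(\mathbf 1\{u>x\})$. The singular value at relative rank $\rho$ is $s_\rho(u)=\inf\{x\ge0:n(|u|;x)\le\rho\}$. The eigenvalues $\lambda_i$ of a symmetric matrix are listed in decreasing order.

Matrices $A_N$ converge to $u$ in $*$-moments if $N^{-1}\operatorname{tr}P(A_N,A_N^*)\to\varphi(P(u,u^*))$ for every noncommutative polynomial $P$. A circular element $c$ is the limit in this sense of matrices with independent $\mathcal N(0,1/N)$ entries. "Free" always means $*$-free. Constants in $\lesssim$ may depend on the model, and $\mathrm B$ is the beta function.

## 2 Model and estimation

We treat two models in parallel. In both, $A$ is a real $N\times N$ matrix.

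**Definition 2.1 (Continuous-time model).** The process satisfies $dX_t=AX_t\,dt+dW_t$, with $W$ a standard Brownian motion. Set $\mathcal D=\{\operatorname{Re}z<0\}$, $z(w)=w$ and $\Omega=\mathbb R$.

**Definition 2.2 (Discrete-time model).** The process satisfies $X_t=AX_{t-1}+Z_t$, with independent $Z_t\sim\mathcal N(0,I_N)$. Set $\mathcal D=\{|z|<1\}$, $z(w)=e^w$ and $\Omega=\mathbb R/2\pi\mathbb Z$.

Call $A$ *stable* if its spectrum lies in $\mathcal D$. The stationary covariance $\Gamma(A)$ is then $\int_0^\infty e^{tA}e^{tA^*}dt$ or $\sum_{t\ge0}A^tA^{*t}$, respectively. It is estimated by the sample covariance $S_T$, the average of $X_tX_t^*$ over a stationary trajectory of length $T$.

For a stable operator $a$, define its resolvent and average power spectrum by
$$
r(w)=(z(w)-a)^{-1},\qquad f(\omega)=\|r(i\omega)\|_2^2 .
$$

**Assumption 2.3 (Structure plus critical disorder).** The limiting network is $A_\infty=a+gc$, where $a$ is bounded and stable, $c$ is circular and free from $a$, and $g^{-2}=\max_\Omega f$.

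**Assumption 2.4 (Finite networks).** The matrices $A_N$ are stable, satisfy $\sup_N\|A_N\|<\infty$, and converge to $A_\infty$ in $*$-moments.

Assumption 2.3 is in force throughout. Formula (3) below shows that $g$ is the gain at which the response of the network diverges.

The basic example is $M_N+gG_N$, where $M_N$ is bounded and converges to $a$, and $G_N$ has independent $\mathcal N(0,1/N)$ entries. Convergence to $A_\infty$ then holds almost surely (Mingo and Speicher, 2017, Chapter 4). When there are no outlying eigenvalues, a vanishing shift or rescaling makes the matrices stable. Conditions for this are given by Bordenave and Capitaine (2016), and by O'Rourke and Renfrew (2014) and Alt et al. (2018) for elliptic and block ensembles.

Write $R(w)=(z(w)-A_\infty)^{-1}$, which exists for $\operatorname{Re}w>0$ by Lemma 3.3. For a damping $\varepsilon>0$ and a set of frequencies $E\subseteq\Omega$, put
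$$
\Gamma_\varepsilon[E]=\int_E R(\varepsilon+i\omega)R(\varepsilon+i\omega)^*\,\frac{d\omega}{2\pi},\qquad \Gamma_\varepsilon=\Gamma_\varepsilon[\Omega].
$$
By Plancherel's theorem, $\Gamma_\varepsilon$ equals $\Gamma(A_\infty-\varepsilon)$ or $e^{-2\varepsilon}\Gamma(e^{-\varepsilon}A_\infty)$. It therefore increases as $\varepsilon\downarrow0$. The *critical law* $\mu$ is defined by
$$
\mu(x,\infty)=\lim_{\varepsilon\downarrow0}n(\Gamma_\varepsilon;x). \tag{1}
$$
Theorem 3.5 shows in particular that no mass escapes to infinity.

## 3 Theoretical results

We begin with the bound that permits the passage to zero damping. We then describe the nearly critical and the critical spectrum, and transfer the result to finite networks. All proofs are in Appendix A.

### 3.1 A uniform bound for squared resolvents

**Lemma 3.1.** *Let $b$ be invertible and free from $c$, with $\|b\|\le M$ and $g\|b^{-1}\|_2\le1$. If $y=b-gc$ is invertible, then*
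$$
s_\rho(y^{-2})\le C\rho^{-5/4},\qquad 0<\rho<1,
$$
*where $C$ depends only on $M$ and $g$.*

The proof also gives $s_\rho(y^{-1})\lesssim\rho^{-3/4}$. Squaring that estimate yields only $\rho^{-3/2}$, which is too weak for Theorem 3.5. The gain reflects the small overlap between the left and right singular subspaces of $y$ near zero.

### 3.2 The limiting spectrum

Define
$$
D(w,w')=1-g^2\varphi\big(r(w)r(w')^*\big),\qquad \delta_\varepsilon(\omega)=D(\varepsilon+i\omega,\varepsilon+i\omega).
$$
The function $\delta_0=1-g^2f$ is non-negative and real-analytic. Its zero set $\mathcal P$ is the set of *peaks*. There are two cases.

* If $f$ is constant, which is possible only in discrete time, set $m=\infty$.
* Otherwise $\mathcal P$ is finite, and $\delta_0(\omega)\sim\kappa(\varpi)(\omega-\varpi)^{2m(\varpi)}$ near each $\varpi\in\mathcal P$, with $\kappa(\varpi)>0$. Set $m=\max m(\varpi)$, and let $\mathcal P_*$ be the set of peaks attaining this maximum.

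With $r=r(i\omega)$, put
$$
\alpha=\frac12+\frac1{4m},\qquad
\beta(\omega)=g^2\operatorname{Re}\{z'(i\omega)\varphi(r^2r^*)\},\qquad
\sigma(\omega)=\frac{g^2\varphi\big((rr^*)^2\big)}{\beta(\omega)} .
$$
The next lemma shows that $\sigma$ is well defined near the peaks, so no non-degeneracy assumption is needed.

**Lemma 3.2.** *We have $\beta>0$ on $\mathcal P$, and $\delta_\varepsilon>0$ for every $\varepsilon>0$. There is $\varepsilon_0>0$ such that $\delta_\varepsilon(\omega)\gtrsim\varepsilon+\delta_0(\omega)$ for all $\omega$ and all $\varepsilon\in[0,\varepsilon_0]$.*

#### 3.2.1 Near criticality

Place the points $1,1^*,\dots,k,k^*$ on a circle in this order. Let $\mathcal G_k$ be the set of simple graphs whose edges are chords from unstarred to starred points, with no two chords crossing inside the disc.

**Lemma 3.3.** *The resolvent $R(w)$ exists whenever $\operatorname{Re}w>0$. For such $w_1,\dots,w_k$, write $r_j=r(w_j)$ and $r_{j^*}=r_j^*$. Then*
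$$
\varphi\Big(\prod_{j=1}^kR(w_j)R(w_j)^*\Big)=\sum_{G\in\mathcal G_k}\ \prod_{\{j,l^*\}\in G}\frac{g^2}{D(w_j,w_l)}\ \prod_{F}\varphi\Big(\prod_{v\in F}r_v\Big). \tag{2}
$$
*Here $F$ runs over the regions into which $G$ cuts the disc, and $v$ runs over the marked points on the boundary of $F$ in cyclic order. In particular,*
$$
\|R(\varepsilon+i\omega)\|_2^2=\|r(\varepsilon+i\omega)\|_2^2/\delta_\varepsilon(\omega). \tag{3}
$$

Near criticality, each frequency contributes a rescaled copy of one infinite measure,
$$
\nu(dy)=\pi^{-1}y^{-3/2}(2-y)^{1/2}\,dy,\qquad 0<y<2 .
$$
To add up these contributions, define for a function $\psi(\xi,\sigma)$
$$
\langle\psi\rangle=
\begin{cases}
\displaystyle\sum_{\varpi\in\mathcal P_*}\int_{\mathbb R}\psi\big(2\beta(\varpi)+\kappa(\varpi)u^{2m},\,\sigma(\varpi)\big)\frac{du}{2\pi},& m<\infty,\\[2ex]
\displaystyle\int_\Omega\psi\big(2\beta(\omega),\sigma(\omega)\big)\frac{d\omega}{2\pi},& m=\infty .
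\end{cases}
$$

**Theorem 3.4 (Scaling limit).** *For every $\lambda>0$,*
$$
\lim_{\varepsilon\downarrow0}\varepsilon^{-2\alpha}\,n(\Gamma_\varepsilon;\lambda\varepsilon^{-2})=\Psi(\lambda):=\Big\langle\frac{\xi}{g^2\sigma}\,\nu\Big(\frac{\lambda\xi^2}{\sigma},\infty\Big)\Big\rangle .
$$

#### 3.2.2 At criticality

The following theorem is our main result.

**Theorem 3.5 (Critical tail).** *The critical law is a probability measure, and $\mu(x,\infty)\sim C_*x^{-\alpha}$ as $x\to\infty$, where*
$$
C_*=
\begin{cases}
\displaystyle\frac{2^\alpha\,\mathrm B\big(\frac1{4m},\frac32\big)}{(2m+1)\pi^2g^2}\sum_{\varpi\in\mathcal P_*}\sigma(\varpi)^{\alpha-1}\kappa(\varpi)^{-1/(2m)},& m<\infty,\\[2.5ex]
\displaystyle\frac{2\sqrt2}{\pi g^2}\int_\Omega\sigma(\omega)^{-1/2}\,\frac{d\omega}{2\pi},& m=\infty .
\end{cases} \tag{4}
$$

The structured part thus affects the exponent only through the integer $m$.

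### 3.3 Finite networks and sample covariances

**Theorem 3.6.** *Under Assumption 2.4, the empirical spectral distribution of $\Gamma(A_N)$ converges weakly to $\mu$. Consequently,*
$$
\lim_{u\downarrow0}\ \limsup_{N\to\infty}\Big|u^{1/\alpha}\lambda_{\lceil uN\rceil}\big(\Gamma(A_N)\big)-C_*^{1/\alpha}\Big|=0 . \tag{5}
$$
*Suppose also that the eigenvalues of $A_N$ have real part at most $-\gamma_N$ in continuous time, or modulus at most $e^{-\gamma_N}$ in discrete time, where $0<\gamma_N\le1$. If $T\gamma_N/N\to\infty$, then the empirical spectral distribution of $S_T$ converges weakly to $\mu$ in probability.*

The first conclusion holds however small the stability margin of $A_N$ is, and it needs no bound on the resolvent of $A_N$.

**Remark 1.** Suppose the noise has a covariance between $c_1I_N$ and $c_2I_N$, for fixed $c_1,c_2>0$. The stationary covariance then lies between $c_1\Gamma(A_N)$ and $c_2\Gamma(A_N)$, so the exponent is unchanged.

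### 3.4 Relation to existing results

Two special values of the exponent were known. Feng (2026) treats independent couplings with uniform damping in continuous time, which is the case $a=-1$. That paper uses moments to identify the large eigenvalues in a joint limit of large size and vanishing damping, and obtains the exponent $4/3$. Theorem 3.4 concerns the corresponding regime for general $a$, with $N\to\infty$ taken first.

Zavatone-Veth (2026) treats $a=0$ in discrete time. A scaling ansatz in a scalar functional equation gives the profile $\nu$, the exponent $2$ and the constant $2\sqrt2/\pi$. The same tail appears in a theorem of Belinschi et al. (2025) on free perpetuities, and it agrees with (4). That functional equation relies on rotational symmetry, which is lost in continuous time and in general for $a\ne0$.

What is new here is the treatment of arbitrary stable $a$, the resulting classification of exponents and constants, and the removal of the damping in that generality.

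## 4 Examples

Let $C_0=2^{3/4}\mathrm B(\tfrac14,\tfrac32)/(3\pi^2)\approx0.199$. The first example covers unequal decay rates, symmetric couplings and any combination of the two.

**Corollary 4.1 (Symmetric structure).** *If $a$ is self-adjoint and non-zero, the rank exponent $1/\alpha$ is $4/3$ in both models. In continuous time,*
$$
C_*=C_0\,F_2^{3/2}F_3^{1/4}F_4^{-3/4},\qquad F_j=\varphi(|a|^{-j}).
$$
*In particular, let $J_N$ be Gaussian elliptic, with entry variance $1/N$ and correlation $\tau\in[0,1)$ between $J_{jl}$ and $J_{lj}$. The limit of the drift $J_N-(1+\tau)I_N$ has*
$$
C_*=C_0\,(1-\tau)^{3/2}(1+\tau)^{-3/4}.
$$

The continuous-time exponent therefore jumps from $4/3$ to $2/3$ at $\tau=1$. In discrete time, adding any uniform self-coupling to independent couplings lowers the exponent from $2$ to $4/3$.

**Corollary 4.2 (Directed blockmodels).** *Let $Y_N$ be the adjacency matrix of a directed stochastic blockmodel with independent edges, fixed edge probabilities $Q_{jl}\in(0,1)$, and limiting community proportions $\pi_l>0$. Let $\varrho$ be the Perron eigenvalue of $(Q_{jl}(1-Q_{jl})\pi_l)$. Put $J_N=(Y_N-\mathbb EY_N)/\sqrt{\varrho N}$, with the expectation conditional on the communities. Then Assumption 2.3 holds for the limit of $J_N$ in discrete time, with exponent $2$. It also holds for the limit of $J_N-I_N$ in continuous time, with exponent $4/3$.*

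**Corollary 4.3 (Every exponent occurs).** *In either model, each integer $m\ge1$ is attained by a normal $a$ that is a limit of real block-diagonal matrices with $2\times2$ blocks.*

## 5 Discussion

Within the class considered here, no asymptotic exponent lies below $4/3$. For nearly symmetric networks, the asymptote in Corollary 4.1 meets the symmetric one at relative rank of order $(1-\tau)^3$. This suggests that fitted exponents between $2/3$ and $4/3$ reflect a crossover, but we have not proved a crossover theorem.

Two regimes are not covered. The first is that in which the spectrum of $a$ itself touches the stability boundary. The second is that of ranks $k=o(N)$ with a prescribed rate, including the largest eigenvalue. It would require versions of Lemmas 3.1 and 3.3 at finite $N$.

## Appendix A Proofs of main results

We use four standard facts.

**(F1)** (Fack and Kosaki, 1986.) On positive operators, $n(\cdot\,;x)$ is monotone and $n(u+v;x+x')\le n(u;x)+n(v;x')$. In general, $s_{\rho+\rho'}(u+v)\le s_\rho(u)+s_{\rho'}(v)$ and $\|u\|_p^p=\int_0^1s_\rho(u)^pd\rho$. For $0<p\le1$, $\|u+v\|_p^p\le\|u\|_p^p+\|v\|_p^p$.

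**(F2)** (Nica and Speicher, 2006, Theorem 14.4.) Consider a word in $c$, $c^*$ and elements of an algebra free from $c$. Its trace is a sum over the non-crossing pairings of letters $c$ with letters $c^*$. Each pairing contributes the product, over the regions it creates, of the trace of the other letters in that region, taken in cyclic order.

**(F3)** (Haagerup and Larsen, 2000.) If $r$ is free from $c$, then $cr$ is $R$-diagonal and has spectral radius $\|cr\|_2=\|r\|_2$.

**(F4)** (Mingo and Speicher, 2017, Chapters 9 and 10.) Let $S$ be a matrix-valued semicircular element with covariance map $\Lambda$, free over the matrix algebra from a self-adjoint $U$. For $\operatorname{Im}Z\succ0$, the matrix-valued Cauchy transforms satisfy $G_{U+S}(Z)=G_U\big(Z-\Lambda(G_{U+S}(Z))\big)$.

### A.1 Proof of Lemma 3.1

For $\eta\in(0,1]$, put
$$
H_y=(\eta^2+yy^*)^{-1},\qquad K_y=(\eta^2+y^*y)^{-1},\qquad \theta=\eta+g^2\eta\,\varphi(H_y),
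$$
and let $H=(\theta^2+bb^*)^{-1}$ and $K=(\theta^2+b^*b)^{-1}$. The Hermitian dilation of $gc$ is semicircular over the $2\times2$ matrices, with covariance map $Z\mapsto g^2\operatorname{diag}(Z_{22},Z_{11})$. Applying (F4) to the dilations at $Z=i\eta I_2$ gives
$$
\eta\varphi(H_y)=\theta\varphi(H),\qquad \varphi(y^*H_y)=\varphi(b^*H),\qquad \eta/\theta=1-g^2\varphi(H). \tag{A.1}
$$
These identities hold for every $b$ free from $c$.

*Step 1: small singular values.* Since $\varphi(H)\le\theta^{-2}$, we have $\theta\le\eta+g^2/\theta$, and so $\theta\le1+g$. Since $g^2\varphi((bb^*)^{-1})\le1$,
$$
\frac\eta\theta\ge g^2\varphi\big((bb^*)^{-1}-H\big)\ge\frac{g^2\theta^2}{M^2(\theta^2+M^2)} .
$$
Hence $\theta\lesssim\eta^{1/3}$. For some $C_1\ge1$, it follows that
$$
\varphi(\mathbf 1\{yy^*\le\eta^2\})\le2\eta^2\varphi(H_y)\le2\eta\theta/g^2\le C_1\eta^{4/3}. \tag{A.2}
$$

*Step 2: overlap.* Replace $b$ by $b+\zeta$, and note that $\theta$ is smooth in $\zeta\in\mathbb C$. Apply $\bar\partial=\partial/\partial\bar\zeta$ at $\zeta=0$ to the last two identities in (A.1). Using $y^*H_yy=1-\eta^2K_y$ and its analogue for $b$, we obtain
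$$
\eta^2\varphi(K_yH_y)=\theta^2\varphi(KH)-2\theta\varphi(b^*H^2)\,\bar\partial\theta,\qquad
\bar\partial\theta=-\frac{\varphi(bH^2)}{2\theta\varphi(H^2)+\eta/(g\theta)^2}.
$$
The Cauchy–Schwarz inequality gives $\varphi(KH)\le\varphi(H^2)$ and $|\varphi(bH^2)|^2\le\varphi(H^2)\varphi(bb^*H^2)$. Therefore
$$
\eta^2\varphi(K_yH_y)\le\varphi\big((\theta^2+bb^*)H^2\big)=\varphi(H)\le g^{-2}. \tag{A.3}
$$

*Step 3: truncation.* Choose $\eta$ so that $C_1\eta^{4/3}=\rho/3$. Let $\Pi_1=\mathbf 1\{y^*y>\eta^2\}$ and $\Pi_2=\mathbf 1\{yy^*>\eta^2\}$. By (A.2), the operator $y^{-2}-\Pi_1y^{-2}\Pi_2$ has relative rank at most $2\rho/3$. The polar decomposition of $y$ and (A.3) give
$$
\|\Pi_1y^{-2}\Pi_2\|_2^2=\varphi\big((yy^*)^{-1}\Pi_2\,(y^*y)^{-1}\Pi_1\big)\le4\varphi(H_yK_y)\le\frac4{g^2\eta^2}.
$$
By (F1), $s_\rho(y^{-2})\le(3/\rho)^{1/2}\cdot2/(g\eta)\lesssim\rho^{-5/4}$. ∎

### A.2 Proof of Lemma 3.2

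The function $z\mapsto g^2\|(z-a)^{-1}\|_2^2$ is smooth and subharmonic on a neighbourhood of $\mathbb C\setminus\mathcal D$. It is at most $1$ on $\partial\mathcal D$ and vanishes at infinity. The strong maximum principle gives $\delta_\varepsilon>0$ for $\varepsilon>0$. Hopf's lemma gives $\partial_\varepsilon\delta_\varepsilon|_{\varepsilon=0}>0$ on $\mathcal P$. This derivative equals $2\beta$, because $r'=-z'r^2$.

By compactness, $\partial_\varepsilon\delta_\varepsilon$ is bounded below by a positive constant on a neighbourhood of $\mathcal P$, for small $\varepsilon$. Outside that neighbourhood, $\delta_0$ is bounded away from zero and $|\delta_\varepsilon-\delta_0|\lesssim\varepsilon$. This proves the last claim. ∎

We record two consequences. Let $\Omega(s)=\{\delta_0\le s\}$. If $m=\infty$, this set is all of $\Omega$. If $m<\infty$ and $s$ is small, it consists of one interval around each peak, each of length $\gtrsim s^{1/2}$. Integrating the local expansions of $\delta_0$, and using (3) and Lemma 3.2, gives
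$$
|\Omega(s)|\lesssim s^{1/(2m)},\qquad \varphi\big(\Gamma_\varepsilon[\Omega\setminus\Omega(s)]\big)\lesssim s^{1/(2m)-1}, \tag{A.4}
$$
uniformly in $\varepsilon\le\varepsilon_0$. In continuous time, large frequencies contribute $O(1)$ because $\|r(\varepsilon+i\omega)\|\lesssim1/|\omega|$. When $m=\infty$, the second quantity in (A.4) is zero.

### A.3 Proof of Lemma 3.3

By Lemma 3.2 and (F3), $gcr(w)$ has spectral radius below one when $\operatorname{Re}w>0$. Hence $R=\sum_{n\ge0}r(gcr)^n$ converges in norm. Expand all $2k$ factors and apply (F2).

A pairing can only join letters of an unstarred factor to letters of a starred factor. The pairs of factors that are joined form a graph $G\in\mathcal G_k$. Conversely, $G$ and a positive number of strands on each edge determine both the word and the pairing, since strands cannot cross.

Suppose the edge $\{j,l^*\}$ carries $n$ strands. They enclose $n-1$ regions, each contributing $\varphi(r_jr_l^*)$. Summing over $n$ gives
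$$
\sum_{n\ge1}g^{2n}\varphi(r_jr_l^*)^{n-1}=g^2/D(w_j,w_l),
$$
and the series converges absolutely by Cauchy–Schwarz. The remaining regions are those of $G$. Each contains one letter $r_v$ for each marked point $v$ on its boundary. This proves (2).

For $k=1$, the two graphs give $\|r\|_2^2+g^2\|r\|_2^4/\delta_\varepsilon$, which equals the right side of (3). ∎

### A.4 Proof of Theorem 3.4

Fix $L\ge1$ and $k\ge1$. Put $E=\Omega(L\varepsilon)$ and $h=\varepsilon^{1/(2m)}$. In Steps 1 to 3, constants may depend on $L$ and $k$. The moment $\varphi(\Gamma_\varepsilon[E]^k)$ is the integral of (2), with $w_j=\varepsilon+i\omega_j$, over $E^k$ against $\prod d\omega_j/2\pi$.

*Step 1: the kernel.* On $E$ we have $\delta_\varepsilon=\delta_0+2\beta\varepsilon+O(\varepsilon^2)$, which is of order $\varepsilon$. The derivative of $D(w_j,w_l)$ in $\omega_j$ is $ig^2z'(w_j)\varphi(r_j^2r_l^*)$. At a peak, $g^2z'\varphi(r^2r^*)$ is real, because $\delta_0'$ vanishes there. Hence
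$$
D(w_j,w_l)=\delta_\varepsilon(\omega_l)+\{i\beta(\omega_l)+o(1)\}(\omega_j-\omega_l), \tag{A.5}
$$
uniformly on $E$ as $\varepsilon$ and $|\omega_j-\omega_l|$ tend to zero. Also, $\operatorname{Re}D(w_j,w_l)\ge g^2\|r_j-r_l\|_2^2/2$. This is bounded away from zero when the distance between $\omega_j$ and $\omega_l$ in $\Omega$ is. Together these facts give, for small $\varepsilon$,
$$
|D(w_j,w_l)|\gtrsim\varepsilon+|\omega_j-\omega_l|,\qquad \omega_j,\omega_l\in E. \tag{A.6}
$$

*Step 2: negligible graphs.* Let $G\in\mathcal G_k$ have $q$ edges. Identify each $j$ with $j^*$, and let $\ell$ be the number of components of the resulting multigraph.

A component with $k'$ indices has at most $3k'-2$ edges. This is clear for $k'=1$. For $k'\ge2$, its $2k'$ points alternate between unstarred and starred around the circle. Adding all sides of their polygon therefore keeps the graph bipartite and non-crossing. Every inner face then has at least four sides, so there are at most $k'-2$ diagonals. It follows that $q\le3k-2\ell$.

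Choose a spanning forest of the multigraph. Use (A.6) on its $k-\ell$ edges, and bound every other edge factor by $C/\varepsilon$. The traces in (2) are bounded. Integrating from the leaves, the contribution of $G$ is at most
$$
Ch^\ell\,\varepsilon^{-(q-k+\ell)}\log^k(1/\varepsilon).
$$
This is $o(h\varepsilon^{1-2k})$ unless $\ell=1$ and $q=3k-2$. Call the remaining graphs *maximal*. For $k\ge2$ they are the quadrangulations of the $2k$-gon, with all sides included. For $k=1$ the maximal graph is the single chord. In either case there are $2k$ regions with two marked points and $k-1$ quadrilaterals.

*Step 3: maximal graphs.* Write $\omega_1=\omega$ and $\omega_j=\omega+\delta_\varepsilon(\omega)t_j/\beta(\omega)$, with $t_1=0$. The derivative $\partial_\omega\delta_\varepsilon$ tends to zero uniformly on $E$. For fixed $t$, (A.5) therefore gives
$$
D(w_j,w_l)/\delta_\varepsilon(\omega)\to1+i(t_j-t_l).
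$$
A two-point region contributes $g^{-2}+o(1)$. A quadrilateral contributes $g^{-2}\beta(\omega)\sigma(\omega)+o(1)$.

For $k\ge2$, apply (A.6) to the sides $\{j+1,j^*\}$, with indices read cyclically. The rescaled integrand is then at most $C\prod_{j=1}^kv_j$, where $v_j=(1+|t_{j+1}-t_j|)^{-1}$. Dropping the smallest factor shows that
$$
\prod_jv_j\le\sum_l\prod_{j\ne l}v_j^{k/(k-1)},
$$
and the right side is integrable on $\mathbb R^{k-1}$. Dominated convergence thus applies uniformly over those $\omega\in E$ at distance at least $\varepsilon^{3/4}$ from $\Omega\setminus E$. The other $\omega\in E$ have measure $o(h)$ and obey the same bound. Collecting the factors, we find
$$
\varphi(\Gamma_\varepsilon[E]^k)=\frac{\chi_k}{g^2}\int_E\sigma^{k-1}\delta_\varepsilon^{1-2k}\,\frac{d\omega}{2\pi}+o(h\varepsilon^{1-2k}), \tag{A.7}
$$
where $\chi_1=1$ and
$$
\chi_k=\sum_{G\text{ maximal}}\int_{\mathbb R^{k-1}}\prod_{\{j,l^*\}\in G}\frac1{1+i(t_j-t_l)}\prod_{j=2}^k\frac{dt_j}{2\pi}.
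$$

*Step 4: the constants.* The numbers $\chi_k$ do not depend on the model, so we evaluate them in discrete time with $a=0$ and $g=1$. Let
$$
\delta=1-e^{-2\varepsilon},\qquad U=\sum_{n\ge0}(1-\delta)^nc^nc^{*n},\qquad M_k=\varphi(U^k).
$$
Since $\Gamma_\varepsilon=(1-\delta)U$, formula (A.7) gives $M_k=(\chi_k+o(1))\delta^{1-2k}$.

In a product of words $c^nc^{*n}$, read $c$ as a step up and $c^*$ as a step down. Two letters joined by a non-crossing pairing enclose a balanced subword, so they cross the same level. The trace is therefore unchanged if the letters at level $j$ are replaced by $c_j$ and $c_j^*$, where $c_1,c_2,\dots$ are free circular elements. Hence $U$ has the law of $1+(1-\delta)c_1U'c_1^*$, with $U'$ a copy of $U$ that is free from $c_1$. By (F2),
$$
\varphi\big((U-1)^k\big)=(1-\delta)^k\sum_{\pi\in NC(k)}\prod_{V\in\pi}M_{|V|},
$$
where $NC(k)$ is the set of non-crossing partitions of $k$ points.

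Let $k\ge2$. The left side is $M_k+O(\delta^{3-2k})$. The two-block partitions sum to $\frac k2\sum_{j=1}^{k-1}M_jM_{k-j}$, and those with more blocks contribute $O(\delta^{3-2k})$. Multiplying by $\delta^{2k-2}$ and letting $\delta\to0$ yields
$$
\chi_k=\tfrac12\sum_{j=1}^{k-1}\chi_j\chi_{k-j}.
$$
This is the Catalan recursion, so $\chi_k=2^{1-k}\frac1k\binom{2k-2}{k-1}=\int y^k\nu(dy)$.

*Step 5: conclusion.* When $m<\infty$, substitute $\omega=\varpi+hu$ near each peak in (A.7). Peaks outside $\mathcal P_*$ have windows of length $o(h)$ and drop out. In both cases we obtain
$$
\varepsilon^{2k-2\alpha}\varphi(\Gamma_\varepsilon[E]^k)\to\Big\langle\frac\xi{g^2\sigma}\int\Big(\frac{\sigma y}{\xi^2}\Big)^k\nu(dy)\Big\rangle_L ,\qquad k\ge1,
$$
where the subscript restricts to $\kappa u^{2m}\le L$ when $m<\infty$.

Weight the law of $\varepsilon^2\Gamma_\varepsilon[E]$ by $\varepsilon^{-2\alpha}y$. All moments of the resulting finite measure converge to those of a compactly supported measure without atoms, so it converges weakly. Integrating $y^{-1}\mathbf 1\{y>\lambda\}$ shows that $\varepsilon^{-2\alpha}n(\Gamma_\varepsilon[E];\lambda\varepsilon^{-2})$ tends to the restricted version of $\Psi(\lambda)$. For large $L$ the restriction has no effect, since $\nu$ is supported in $[0,2]$.

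Finally, let $0<\gamma<\lambda$. By (F1) and (A.4),
$$
n(\Gamma_\varepsilon[E];\lambda\varepsilon^{-2})\le n(\Gamma_\varepsilon;\lambda\varepsilon^{-2})\le n(\Gamma_\varepsilon[E];(\lambda-\gamma)\varepsilon^{-2})+C\gamma^{-1}L^{-1/2}\varepsilon^{2\alpha},
$$
with $C$ independent of $L$. Let $\varepsilon\to0$, then $L\to\infty$, then $\gamma\to0$, and use the continuity of $\Psi$. ∎

### A.5 Proof of Theorem 3.5

Fix $p=9/10$. Since $\|\cdot\|_p$ is not a norm, we first need a substitute for Cauchy's estimate.

**Lemma A.1.** *Let $F(\zeta)=\sum_nb_n\zeta^n$ be analytic in operator norm near the closed unit disc. Then $\|b_n\|_p^p\le C(n+1)\sup_{|\zeta|\le1}\|F(\zeta)\|_p^p$, with $C$ absolute.*

*Proof.* Normalise the supremum to be one, and let $K=\sup_n\|b_n\|_p^p/(n+1)$, which is finite. Choose an integer $l$ with $\sum_{j\ge1}(1+jl)e^{-jlp}\le\frac12$. Given $n$, put $q=l(n+1)$ and $\rho=e^{-1/(n+1)}$. Then
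$$
\frac1q\sum_{\zeta^q=1}(\rho\zeta)^{-n}F(\rho\zeta)=b_n+\sum_{j\ge1}e^{-jl}b_{n+jq}.
$$
By (F1), $\|b_n\|_p^p\le eq+K(n+1)/2$. Hence $K\le2el$. ∎

**Lemma A.2.** *Let $E$ be a finite union of intervals, each of length at least $\varepsilon$, inside a fixed bounded set. For $\varepsilon'=2^{-n}\varepsilon$, put*
$$
V(\omega)=R(\varepsilon'+i\omega)-R(\varepsilon+i\omega),\qquad \Delta=\int_EVV^*\frac{d\omega}{2\pi}.
$$
*Then $\varphi(\Delta^{p/2})\lesssim|E|\,\varepsilon^{1-p}$ for small $\varepsilon$, uniformly in $n$.*

*Proof.* Let $w$ lie in a bounded set, with $t=\operatorname{Re}w$ small and positive. By (3) and Lemma 3.2, $\|R(w)\|_2\lesssim t^{-1/2}$. Cauchy's estimate in $L^2$ then gives $\|R'(w)\|_2\lesssim t^{-3/2}$. Since $R'=-z'R^2$, combining this with Lemma 3.1 yields
$$
s_\rho(R'(w))\lesssim\min\{\rho^{-1/2}t^{-3/2},\ \rho^{-5/4}\}.
$$
Integrate the $p$-th power and split at $\rho=t^2$. Because $p>4/5$, this gives
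$$
\|R'(w)\|_p^p\lesssim t^{2-5p/2}. \tag{A.8}
$$

For $t\le\varepsilon$, let $V_t(\omega)=R(t/2+i\omega)-R(t+i\omega)$ and $\Delta_t=\int_EV_tV_t^*\,d\omega/2\pi$. Cover $E$ by $O(|E|/t)$ intervals $I$ of length $t/8$, with centres $\omega_I$. For each interval, expand
$$
R'(3t/4+i\omega_I+t\zeta/2)=\sum_jb_j\zeta^j .
$$
Lemma A.1 and (A.8) give $\|b_j\|_p^p\lesssim(j+1)t^{2-5p/2}$.

For $\omega\in I$, the segment from $t/2+i\omega$ to $t+i\omega$ lies in $|\zeta|\le5/8$. Integrating along it gives $V_t(\omega)=\sum_j\psi_j(\omega)b_j$, with scalars $|\psi_j|\le t(5/8)^j$. By the operator Cauchy–Schwarz inequality,
$$
\int_IV_tV_t^*\,d\omega\preceq Ct^3\sum_j(5/8)^jb_jb_j^* .
$$
By (F1), the trace of the $p/2$-th power of the right side is $O(t^{3p/2}t^{2-5p/2})=O(t^{2-p})$. Summing over the intervals gives $\varphi(\Delta_t^{p/2})\lesssim|E|\,t^{1-p}$.

Finally, $V=\sum_{l<n}V_{2^{-l}\varepsilon}$, so $\Delta\preceq2\sum_{l\ge0}^{n-1}(l+1)^2\Delta_{2^{-l}\varepsilon}$. Apply (F1) once more. The resulting series converges because $p<1$. ∎

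*Proof of Theorem 3.5.* We first show that $\lambda^\alpha\Psi(\lambda)\to C_*$ as $\lambda\downarrow0$. When $m=\infty$, this follows from $\nu(y,\infty)\sim(2\sqrt2/\pi)y^{-1/2}$ as $y\downarrow0$.

When $m<\infty$, replace $u$ by $\lambda^{-1/(4m)}u$. The function $\xi\mapsto\xi\,\nu(\xi^2/\sigma,\infty)$ is bounded and vanishes for large $\xi$. By dominated convergence and Fubini's theorem, each peak in $\mathcal P_*$ contributes
$$
\int_{\mathbb R}\frac{\kappa u^{2m}}{g^2\sigma}\,\nu\Big(\frac{\kappa^2u^{4m}}\sigma,\infty\Big)\frac{du}{2\pi}=\frac{\sigma^{\alpha-1}\kappa^{-1/(2m)}}{(2m+1)\pi g^2}\int y^\alpha\nu(dy).
$$
The last integral equals $2^\alpha\mathrm B(\frac1{4m},\frac32)/\pi$, which gives (4).

Now fix $\lambda>0$ and put $\varepsilon=(\lambda/x)^{1/2}$. Theorem 3.4 states that $x^\alpha n(\Gamma_\varepsilon;x)\to\lambda^\alpha\Psi(\lambda)$ as $x\to\infty$. By monotonicity, $\mu(x,\infty)\ge n(\Gamma_\varepsilon;x)$. Letting $x\to\infty$ and then $\lambda\downarrow0$ gives $\liminf x^\alpha\mu(x,\infty)\ge C_*$.

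For the upper bound, fix $\gamma>0$ and $L\ge1$, and take $E=\Omega(Lx^{-1/2})$. This set satisfies the hypothesis of Lemma A.2 for large $x$. For $\varepsilon'=2^{-n}\varepsilon$,
$$
\Gamma_{\varepsilon'}\preceq(1+\gamma)\Gamma_\varepsilon+(1+\gamma^{-1})\Delta+\Gamma_{\varepsilon'}[\Omega\setminus E].
$$
By (F1), Markov's inequality, Lemma A.2 and (A.4),
$$
\begin{aligned}
n\big(\Gamma_{\varepsilon'};(1+3\gamma)x\big)&\le n(\Gamma_\varepsilon;x)+C_\gamma x^{-p/2}|E|\,\varepsilon^{1-p}+\frac{\varphi(\Gamma_{\varepsilon'}[\Omega\setminus E])}{\gamma x}\\
&\le n(\Gamma_\varepsilon;x)+C_\gamma'\big(L^{1/2}\lambda^{1/20}+L^{-1/2}\big)x^{-\alpha}.
\end{aligned}
$$
The constant $C'_\gamma$ does not depend on $\varepsilon'$, $L$ or $\lambda$. Let $\varepsilon'\to0$, $x\to\infty$, $\lambda\to0$, $L\to\infty$ and $\gamma\to0$, in that order. This gives $\limsup x^\alpha\mu(x,\infty)\le C_*$.

In particular, the right side of (1) tends to zero as $x\to\infty$. Hence $\mu$ is a probability measure on $(0,\infty)$, and it is the weak limit of the laws of $\Gamma_\varepsilon$. ∎

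### A.6 Proof of Theorem 3.6

Write $A^{(\varepsilon)}=A-\varepsilon$ in continuous time and $A^{(\varepsilon)}=e^{-\varepsilon}A$ in discrete time.

*Step 1: damping has little effect on the precision matrix.* Let $A$ be a stable real matrix. Let $p_j$ and $p_j'$ be the ordered eigenvalues of $\Gamma(A)^{-1}$ and $\Gamma(A^{(\varepsilon)})^{-1}$. Monotonicity gives $p_j\le p_j'$. We claim that
$$
\sum_j(p_j'-p_j)\le2N\varepsilon . \tag{A.9}
$$
In continuous time, the equation $A\Gamma+\Gamma A^*=-I$ gives $\operatorname{tr}\Gamma^{-1}=-2\operatorname{tr}A$, so (A.9) holds with equality. In discrete time, the equation $\Gamma-I=A\Gamma A^*$ gives $\det(I-\Gamma^{-1})=(\det A)^2$. For invertible $A$,
$$
\sum_j(p_j'-p_j)\le\sum_j\log\frac{1-p_j}{1-p_j'}=2N\varepsilon .
$$
The singular case follows by continuity.

*Step 2: fixed damping.* Let $\Gamma=\Gamma(A_N^{(\varepsilon)})$. Let $\Phi_t$ be the propagator of $A_N^{(\varepsilon)}$ over time $t$, and let $\Sigma_t$ be the covariance at time $t$ of the process started from zero. Then
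$$
\Gamma=\Sigma_t+\Phi_t\Gamma\Phi_t^* .
$$
For fixed $t$, the matrices $\Phi_t$ and $\Sigma_t$ are bounded and converge in $*$-moments to the corresponding operators $\Phi_t^\infty$ and $\Sigma_t^\infty$. In particular, $\Phi_t$ has $o(N)$ singular values above any $\eta>\|\Phi_t^\infty\|$. By Lemma 3.3, $A_\infty^{(\varepsilon)}$ is stable. Hence $\|\Phi_t^\infty\|\to0$ and $\Sigma_t^\infty\to\Gamma(A_\infty^{(\varepsilon)})$ in norm as $t\to\infty$.

Choose $t_0$ with $\|\Phi_{t_0}^\infty\|<1/2$, and let $K=\sup_N\|\Sigma_{t_0}\|$. Suppose that $k$ eigenvalues of $\Gamma$ exceed $2K$. Weyl's inequality and Horn's inequality for products of singular values give
$$
2^{-k}\prod_{j\le k}\lambda_j(\Gamma)\le\prod_{j\le k}\lambda_j(\Phi_{t_0}\Gamma\Phi_{t_0}^*)\le4^{-k}e^{o(N)}\prod_{j\le k}\lambda_j(\Gamma).
$$
Thus $k=o(N)$. It follows that $\Phi_t\Gamma\Phi_t^*$ has $o(N)$ eigenvalues above $2K\eta^2$ whenever $\eta>\|\Phi_t^\infty\|$. Letting $N\to\infty$ and then $t\to\infty$, the spectral distribution of $\Gamma$ converges to the law of $\Gamma(A_\infty^{(\varepsilon)})$.

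That law tends to $\mu$ as $\varepsilon\downarrow0$. By (A.9), the spectral distributions of the damped and undamped precision matrices are within Wasserstein distance $2\varepsilon$, for every $N$. Since inversion is a homeomorphism of $(0,\infty)$, the first claim follows. Inverting the tail in Theorem 3.5 gives (5).

*Step 3: sampling.* Now let $\Gamma$ and $\Phi_t$ refer to $A_N$ itself, and put $\Xi=\Gamma^{-1/2}S_T\Gamma^{-1/2}-I$. The autocovariance of $\Gamma^{-1/2}X_t$ at lag $t$ is similar to $\Phi_t$. By Isserlis' theorem, $\mathbb E\|\Xi\|_F^2$ is the average, over pairs of times $s,s'$, of
$$
(\operatorname{tr}\Phi_{|s-s'|})^2+\operatorname{tr}(\Phi_{|s-s'|}^2).
$$
This quantity is at most $2N^2e^{-2\gamma_N|s-s'|}$. Hence $\mathbb E\|\Xi\|_F^2\le4N^2/(T\gamma_N)=o(N)$.

For each $\eta>0$, the matrix $\Xi$ therefore has $o_{\mathbb P}(N)$ eigenvalues outside $[-\eta,\eta]$. So $S_T$ differs by rank $o_{\mathbb P}(N)$ from a matrix lying between $(1-\eta)\Gamma$ and $(1+\eta)\Gamma$. Letting $\eta\downarrow0$ proves the last claim. ∎

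### A.7 Proofs of the corollaries

*Corollary 4.1.* In continuous time, $f(\omega)=\varphi((a^2+\omega^2)^{-1})$ has a single peak at zero, and it is non-degenerate. There, $g^{-2}=F_2$, $\kappa=F_4/F_2$ and $\sigma=F_4/F_3$. Substituting in (4) gives the stated constant.

In discrete time, $f(\omega)=\psi(\cos\omega)$ with $\psi(t)=\varphi((1+a^2-2ta)^{-1})$. Since $a\ne0$, the function $\psi$ is strictly convex. It is therefore maximised only at endpoints of $[-1,1]$, and its derivative there is non-zero. Hence $m=1$.

The elliptic limit is $\sqrt\tau\,s+\sqrt{1-\tau}\,c$, with $s$ semicircular and free from $c$. Take $a=\sqrt\tau\,s-(1+\tau)$, which is stable because $2\sqrt\tau<1+\tau$. The Cauchy transform $G$ of $\sqrt\tau\,s$ satisfies $z=1/G+\tau G$, and $G(1+\tau)=1$. Differentiating three times gives
$$
F_2=(1-\tau)^{-1},\qquad F_3=(1-\tau)^{-3},\qquad F_4=(1+\tau)(1-\tau)^{-5}.
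$$
Thus $g^2=1-\tau$ is critical, and the formula follows. ∎

*Corollary 4.2.* Put $v_{jl}=Q_{jl}(1-Q_{jl})/\varrho$, and choose $0<g^2<\min v_{jl}$. By the moment method, $J_N$ has the same limit as a Gaussian matrix with these block variances. That limit is $a+gc$, where $a$ is an operator-valued circular element with variances $v_{jl}-g^2$, free from $c$ (Shlyakhtenko, 1996).

Let $V=(v_{jl}\pi_l)$, which has Perron eigenvalue $1$. The positive matrix $V_0=V-g^2\mathbf 1\pi^\top$ has Perron eigenvalue $\varrho_0<1$. In the Fock representation, $a=\ell_1+\ell_2^*$ with $\ell_2^*\ell_1=0$ and $\|\ell_1^j\|^2+\|\ell_2^j\|^2\lesssim\varrho_0^j$. Hence $\|a^n\|\lesssim(n+1)\varrho_0^{n/2}$, and the spectrum of $a$ lies in the open unit disc.

Moreover, $\varphi(a^na^{*l})=\mathbf 1\{n=l\}\,\pi^\top V_0^n\mathbf 1$. For $|z|\ge1$, this gives
$$
\|(z-a)^{-1}\|_2^2=\sum_{n\ge0}|z|^{-2n-2}\,\pi^\top V_0^n\mathbf 1 .
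$$
The Perron vector $u$ of $V$ satisfies $(I-V_0)u=g^2(\pi^\top u)\mathbf 1$, so the sum equals $g^{-2}$ when $|z|=1$. In discrete time, $f$ is therefore constant and $g$ is critical. In continuous time the structured part is $a-1$, and $f$ is obtained by setting $|z|^2=1+\omega^2$. It has a single non-degenerate peak, of height $g^{-2}$. ∎

*Corollary 4.3.* Let $\psi$ be a positive, even, real-analytic function on the circle. Its Fourier coefficients $\hat\psi_n$ decay geometrically. For $\varrho<1$ close to $1$, the function $v(\theta)=\sum_n\hat\psi_n\varrho^{-|n|}e^{in\theta}$ is therefore positive and even. Poisson's formula gives
$$
\int v(\theta)\,|e^{i\omega}-\varrho e^{i\theta}|^{-2}d\theta\propto\psi(\omega).
$$

In discrete time, let $a$ be normal, with eigenvalue $\zeta=\varrho e^{i\theta}$ having density proportional to $v(\theta)$. Then $f\propto\psi$, and the choice $\psi(\omega)=2-\sin^{2m}(\omega/2)$ gives a peak of order $2m$.

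In continuous time, use the eigenvalues $(\zeta-1)/(\zeta+1)$, with density proportional to $v(\theta)|1+\zeta|^{-2}$. Then $f(\omega)\propto\psi(2\arctan\omega)/(1+\omega^2)$. Choose $\psi$ so that this ratio equals
$$
1-\frac{\omega^{2m}}{1+\omega^2+\dots+\omega^{2m}}.
$$
The required $\psi$ is an even rational function of $\omega$ that is positive on $\mathbb R$ and tends to $1$ at infinity, so it is admissible.

Both spectral measures are invariant under conjugation. They are therefore limits of real block-diagonal matrices whose blocks are scaled rotations. ∎
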